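# Plücker formulas for all symplectic flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung's Plücker formula compares intersection numbers of Lagrangian subvarieties before and after the Mukai flop of a projective space. We prove a Plücker formula for any two crepant models of any symplectic variety. The models may be singular and non-compact. For stratified Mukai flops we obtain a closed formula with binomial coefficients, and from it a Plücker formula for dual varieties in Grassmannians. We also extend Leung's normalized Legendre transformation to every birational map of projective hyperkähler manifolds, as a canonical and functorial isometry of the groups of integral Lagrangian cycles.

## 1. Introduction

### 1.1 Known results

Let $M\dashrightarrow M'$ be the Mukai flop of projective hyperkähler $2n$-folds along $P\cong\mathbb P^n$, $n\ge2$, and let $P'\subset M'$ be the dual projective space. The Legendre transform $C^\vee$ of a Lagrangian subvariety $C\neq P$ is its strict transform. Leung [Le] stated, and Cao and Leung [CL] proved, that

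$$C_1\cdot C_2+(-1)^{n+1}\frac{(C_1\cdot P)(C_2\cdot P)}{n+1}=C_1^\vee\cdot C_2^\vee+(-1)^{n+1}\frac{(C_1^\vee\cdot P')(C_2^\vee\cdot P')}{n+1}.\tag{1}$$

The proof in [CL] covers half-dimensional subvarieties under any flop of projective manifolds along a $\mathbb P^n$ with normal bundle $T^*\mathbb P^n$. It yields Plücker formulas for dual varieties in projective space. To my knowledge this is the most general formula of its kind proved so far. For flops of $\mathbb P^r$-bundles, a formula is proposed without proof in [Le, §4.2.3]. It needs a correction (see §7).

For an arbitrary birational map of hyperkähler manifolds, Huybrechts [Hu] obtained a correspondence as a limit of graphs in a chosen degeneration. It identifies the cohomology rings, and Rieß [Ri] showed that it identifies the Chow rings. These results do not compute the change in the intersection numbers of strict transforms.

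### 1.2 The general formula

Varieties are complex algebraic, and dimensions are complex. A *symplectic variety* is a normal variety $Z$ with a symplectic form $\omega$ on $Z_{\rm reg}$ that extends to a resolution. A *crepant model* is a proper birational morphism $\pi:X\to Z$ of symplectic varieties that respects the forms. It is a *symplectic resolution* if $X$ is smooth.

Let $\operatorname{Lag}(X)$ be the free abelian group on the Lagrangian subvarieties of $X$. Given a second crepant model $X'$ and $C\in\operatorname{Lag}(X)$, let $C^\vee$ be the closure in $X'$ of the part of $C$ over $Z_{\rm reg}$. Primes always refer to the second model.

Let $\dim Z=2n$. The variety $Z$ is a finite union of symplectic leaves $S$. We write $\dim S=2s$ and $d_S=n-s$. For a $\mathbb Q$-local system $\mathcal V$ on $S$, put

$$\operatorname{Lag}(S,\mathcal V)=\bigoplus_T H^0(T_{\rm reg},\mathcal V),$$

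where $T$ runs over the Lagrangian subvarieties of $S$. If $\mathcal V$ has finite monodromy, we show in §2 that these cycles have canonical classes in the intersection cohomology of $\overline S$. A bilinear form on $\mathcal V$ then gives a pairing $\langle\ ,\ \rangle_S$.

Taking the open leaf and $\mathcal V=\mathbb Q$ gives a rational intersection product of Lagrangian cycles on every symplectic variety, which we denote by a dot. It is the usual product on a manifold, and Mumford's product on a surface.

**Theorem A.** *Let $\pi:X\to Z$ be a crepant model. Each leaf $S$ of $Z$ carries a canonical local system $\mathcal V_S$, with finite monodromy and a nondegenerate bilinear form. There is a canonical isomorphism*

$$(R_S)_S:\operatorname{Lag}(X)_{\mathbb Q}\xrightarrow{\ \sim\ }\bigoplus_S\operatorname{Lag}(S,\mathcal V_S),\qquad R_{Z_{\rm reg}}=\pi_*,$$

*such that*

$$C_1\cdot C_2=\sum_S\langle R_SC_1,R_SC_2\rangle_S.\tag{2}$$

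*Consequently, for any second crepant model,*

$$C_1\cdot C_2-\sum_{S\subset Z_{\rm sing}}\langle R_SC_1,R_SC_2\rangle_S
=C_1^\vee\cdot C_2^\vee-\sum_{S\subset Z_{\rm sing}}\langle R'_SC_1^\vee,R'_SC_2^\vee\rangle_S.\tag{3}$$

*Suppose that $X$ is smooth. Locally over $S$, let $D_i$ be the components of $\pi^{-1}(S)$ whose fibres $F_i$ have dimension $d_S$. Then $\mathcal V_S$ is dual to the span of the $F_i$, and the coordinates of $R_SC$ are the cycles $\pi_*(C\cdot D_i)$. The bilinear form is the inverse of the matrix $(F_i\cdot F_j)$, computed in the preimage of a slice transverse to $S$.*

No compactness or transversality is assumed. These identities, and (4)–(6) below, hold after push-forward in

$$H_0^{BM}\big(\pi|C_1|\cap\pi|C_2|;\mathbb Q\big).$$

They therefore give one numerical identity for **each** compact connected component of $\pi|C_1|\cap\pi|C_2|$.

Call a symplectic resolution *clean* if, for every leaf $S$, its reduced fibres $F_S$ over $S$ are smooth and connected of dimension $d_S$. Put $D_S=\pi^{-1}(S)$. In this case $R_SC=\pi_*(C\cdot D_S)$ is an integral Lagrangian cycle on $S$, and (2) becomes

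$$C_1\cdot C_2=\sum_S\frac{(-1)^{d_S}}{\chi(F_S)}\,R_SC_1\cdot R_SC_2.\tag{4}$$

Here the dot on the right is the pairing on $\overline S$ with constant coefficients.

For example, suppose that $\pi$ and $\pi'$ contract dual $\mathbb P^r$-bundles $p:D\to B$ and $p':D'\to B$, of codimension $r$, onto a smooth variety $B=Z_{\rm sing}$. This is Mukai's elementary modification. With $RC=p_*(C\cdot D)$ we get

$$C_1\cdot C_2+\frac{(-1)^{r+1}}{r+1}\,RC_1\cdot RC_2=C_1^\vee\cdot C_2^\vee+\frac{(-1)^{r+1}}{r+1}\,R'C_1^\vee\cdot R'C_2^\vee.\tag{5}$$

Formula (1) is the case where $B$ is a point.

### 1.3 Stratified Mukai flops

Fix $m\ge1$. For $0\le t\le j$, put

$$\mathcal N_j=\{a\in\operatorname{End}(\mathbb C^{m+2j}):a^2=0,\ \operatorname{rk}a\le j\},$$

$$\mathcal T_{t,j}=T^*\mathrm{Gr}(j-t,m+2j)=\{(W,a):\operatorname{im}a\subset W\subset\ker a\}.$$

The maps $\mathcal T_{t,j}\to\mathcal N_j$ are the standard models for Markman's stratified Mukai flops [Ma].

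Suppose that $Z$ has leaves $S_0,\dots,S_k$, with closures $Z_t=\bigcup_{j\ge t}S_j$. A *Grassmann tower of index $m$* is a family of symplectic resolutions $\pi_t:M_t\to Z_t$ with the following local structure. Near each point of $S_j$, the maps $\pi_0,\dots,\pi_j$ are simultaneously analytically isomorphic to the maps $\mathcal T_{t,j}\times\Delta\to\mathcal N_j\times\Delta$ over a neighbourhood of the origin. Here $\Delta$ is a polydisc of dimension $\dim S_j$.

Let $H_t\subset M_0\times_ZM_t$ be the closure of the part over $S_t$. Convolution with $H_t$ defines maps $E_t:\operatorname{Lag}(M_0)\to\operatorname{Lag}(M_t)$, with $E_0=\mathrm{id}$.

**Theorem B.** *For two Grassmann towers of index $m$ over $Z$ and $C_1,C_2\in\operatorname{Lag}(M_0)$,*

$$\sum_{t=0}^k\frac{(-1)^{mt}}{\binom{m+t+1}{t}}\,E_tC_1\cdot E_tC_2=\sum_{t=0}^k\frac{(-1)^{mt}}{\binom{m+t+1}{t}}\,E'_tC_1^\vee\cdot E'_tC_2^\vee.\tag{6}$$

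*Both sides equal $\pi_{0*}C_1\cdot\pi_{0*}C_2$.*

Every product in (6) is an ordinary integral intersection product on a manifold. In §5 we apply this to dual varieties in Grassmannians.

### 1.4 The normalized Legendre transformation

Here *hyperkähler* means irreducible holomorphic symplectic. A *flop* is a diagram $M\xrightarrow{\pi}Z\xleftarrow{\pi'}M'$ of projective varieties in which neither morphism contracts a divisor, and some $\pi$-ample divisor has $\pi'$-antiample strict transform.

**Theorem C.** *Every birational map $\varphi:M\dashrightarrow M'$ of projective hyperkähler manifolds induces a canonical isomorphism $\mathcal L_\varphi:\operatorname{Lag}(M)\to\operatorname{Lag}(M')$ with the following properties.*

1. *$\mathcal L_{\psi\varphi}=\mathcal L_\psi\mathcal L_\varphi$.*
2. *If $\varphi$ restricts to an isomorphism $U\to U'$ of Zariski open sets, then $(\mathcal L_\varphi C)|_{U'}=\varphi_*(C|_U)$.*
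3. *$\mathcal L_\varphi C_1\cdot\mathcal L_\varphi C_2=C_1\cdot C_2$ in $\mathbb Z$.*
4. *If $\varphi$ is a flop between clean resolutions, then $\mathcal L_\varphi$ is determined by the equations $R'_S\mathcal L_\varphi=(-1)^{d_S}R_S$.*

For a flop which is an elementary modification, property 4 gives

$$\mathcal L_\varphi C=C^\vee+p'^*\Big(\frac{RC-(-1)^rR'C^\vee}{r+1}\Big).\tag{7}$$

In particular $RC\equiv(-1)^rR'C^\vee \pmod{r+1}$, coefficient by coefficient. When $B$ is a point, (7) is Leung's normalized transformation.

On cohomology classes, $\mathcal L_\varphi$ is Huybrechts' isomorphism, so property 3 is known at that level. The new assertions are that the transformation is canonical and functorial on the cycles themselves, and the formula in property 4.

**Sources of the methods.** We use Kaledin's stratification [Ka], the decomposition theorem [BBD], and the intersection forms of de Cataldo and Migliorini [dCM]. Cycles always have lifts to intersection cohomology [BBFGK]. Our starting point is that a Lagrangian cycle has a *unique* lift with the same support. For conical resolutions, the decomposition by leaves is applied to characteristic cycles in [BLPW]. The $H_t$ are Hecke correspondences in the sense of Ginzburg and Nakajima. Up to sign, the coefficients in (6) are those of the extremal projector of $\mathfrak{sl}_2$.

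## 2. Intersection numbers on a symplectic variety

Symplectic varieties have canonical singularities. By Kebekus [Ke], reflexive differential forms have a functorial pull-back along all morphisms of such varieties, extending the usual pull-back. This includes morphisms with image in the singular locus. Thus $\omega$ restricts to every smooth locally closed subvariety of $Z$.

A closed algebraic subset $A$ is *isotropic* if $\omega$ vanishes on a smooth dense open subset of each component. Equivalently, $\omega$ pulls back to zero under every morphism $T\to A$ with $T$ smooth. To see the equivalence, dominate $T$ by a smooth variety that maps to a resolution of a component of $A$.

It follows that closed subsets of isotropic sets are isotropic. So are the images and preimages of isotropic sets under a crepant model. A *Lagrangian subvariety* is an irreducible isotropic subvariety of dimension $n$.

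Put $Z^{(0)}=Z$ and $Z^{(i+1)}=(Z^{(i)})_{\rm sing}$. The *leaves* are the connected components of the sets $Z^{(i)}\setminus Z^{(i+1)}$. The following facts are essentially due to Kaledin. We prove them in the form we need.

**Lemma 1.** *Let $\pi:X\to Z$ be a crepant model, $S$ a leaf, and $z\in S$.*

(a) *The form $\omega|_S$ is nondegenerate. Hence $\dim(A\cap S)\le s$ for every isotropic set $A$.*

(b) *The point $z$ has an analytic neighbourhood $\Sigma\times\Delta$, meeting $S$ in the polydisc $\{z\}\times\Delta$, over which $\pi$ is the product of $\pi^{-1}(\Sigma)\to\Sigma$ with $\Delta$. In these charts the leaves of $Z$ and $X$ are products with $\Delta$.*

(c) *If $S'$ is a leaf of $X$ of dimension $2s'$, then $\dim(\pi^{-1}(z)\cap S')\le s'-s$.*

*Proof.* (a) Let $f$ be a local regular function. By normality, its Hamiltonian vector field $\xi_f$ extends to a derivation of $\mathcal O_Z$. It lifts to $X$, as $\xi_{f\circ\pi}$, and to a functorial resolution $\widetilde Z$. Its local flow preserves the leaves.

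On $\widetilde Z$ we have $\iota_{\xi_f}\omega=df$. Restrict this equation to the smooth locus of a component of the preimage of $S$ that dominates $S$. The field $\xi_f$ is tangent to that component, so functoriality gives $\iota_{\xi_f}(\omega|_S)=d(f|_S)$. Thus $\omega|_S$ is nondegenerate.

(b) Choose functions $f_1,\dots,f_{2s}$ that restrict to coordinates on $S$ centred at $z$. By (a), the matrix $(\xi_{f_i}f_j)$ is invertible near $z$. So there are $\mathcal O_Z$-linear combinations $\eta_i$ of the $\xi_{f_i}$ with $\eta_if_j=\delta_{ij}$.

Put $\Sigma=\{f_1=\dots=f_{2s}=0\}$. The map

$$(x,u)\mapsto\exp(u_1\eta_1)\cdots\exp(u_{2s}\eta_{2s})\,x$$

is a local isomorphism $\Sigma\times\Delta\to Z$. Its inverse is obtained by flowing back for the times $u_i=f_i$. The $\eta_i$ lift to $X$, and by properness the same construction works near the whole fibre. Iterated singular loci are compatible with products by $\Delta$.

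(c) Let $e=\dim(\pi^{-1}(z)\cap S')$. By (b), $\pi^{-1}(S)\cap S'$ has a smooth point with tangent space of dimension $e+2s$, of which $e$ dimensions are vertical. The form on this tangent space is pulled back from $S$, so its radical has dimension at least $e$. The radical of a subspace of a symplectic vector space has dimension at most the codimension of that subspace. Hence $e\le2s'-2s-e$. ∎

By (a), every Lagrangian subvariety meets $Z_{\rm reg}$. By (b), the closure of a leaf is a union of leaves. By (c) and Zariski's main theorem, $\pi$ is an isomorphism over $Z_{\rm reg}$.

Let $IC(\mathcal V)$ be the intermediate extension of $\mathcal V[2s]$, regarded as a perverse sheaf on $Z$. If $A$ is isotropic, then $A\cap S$ has codimension at least $s$ in $S$. Therefore

$$H^{2s}_{A\cap S}(S,\mathcal V)=\operatorname{Lag}_A(S,\mathcal V),$$

where the subscript on the right denotes cycles supported in $A$.

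**Proposition 2.** *If $\mathcal V$ has finite monodromy and $A\subset Z$ is isotropic, then restriction is an isomorphism*

$$H^0_A(Z,IC(\mathcal V))\xrightarrow{\ \sim\ }\operatorname{Lag}_A(S,\mathcal V).$$

*Proof.* *Injectivity.* Let $i:S'\to Z$ be a leaf in $\partial S=\overline S\setminus S$, of dimension $2s'$. By Lemma 1(b), the cohomology sheaves of $i^!IC(\mathcal V)$ are locally constant. By the strict cosupport condition, they lie in degrees at least $1-2s'$.

By Lemma 1(a), $A\cap S'$ has codimension at least $s'$ in $S'$. So the cohomology of a local system on $S'$ with supports in $A\cap S'$ vanishes in degrees below $2s'$. It follows that

$$H^q_{A\cap S'}(S',i^!IC(\mathcal V))=0\qquad(q\le0).$$

Filtering $\partial S$ by leaves gives $H^0_{A\cap\partial S}(Z,IC(\mathcal V))=0$. This group surjects onto the kernel of restriction.

*Surjectivity.* The local system $\mathcal V$ is a direct summand of $q_*\mathbb Q$ for a finite étale cover $q:\widetilde S\to S$, possibly disconnected. So we may assume $\mathcal V=q_*\mathbb Q$. Extend $q$ to a proper map $f:Y\to\overline S$, with $Y$ smooth and $f^{-1}(S)=\widetilde S$ dense in $Y$. The decomposition theorem gives a morphism $Rf_*\mathbb Q[2s]\to IC(\mathcal V)$ that is the identity on $S$.

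An element of $\operatorname{Lag}_A(S,\mathcal V)$ is a rational $s$-cycle on $q^{-1}(A)$. Its closure has a class in $H^{2s}_{f^{-1}(A)}(Y,\mathbb Q)$. The image of that class is the required lift. ∎

A bilinear form on $\mathcal V$ is a map $\mathcal V\to\mathcal V^*$. It extends uniquely to a map from $IC(\mathcal V)$ to its Verdier dual. Equivalently, it gives a map $IC(\mathcal V)\otimes IC(\mathcal V)\to\mathbb D_Z$, where $\mathbb D_Z$ is the dualizing complex. For $u_i\in\operatorname{Lag}_{A_i}(S,\mathcal V)$, the cup product of the lifts from Proposition 2 defines

$$\langle u_1,u_2\rangle_S\in H^0_{A_1\cap A_2}(Z,\mathbb D_Z)=H_0^{BM}(A_1\cap A_2;\mathbb Q).$$

By uniqueness of the lifts, this is compatible with enlarging the isotropic sets $A_i$.

## 3. Proof of Theorem A

**The decomposition.** Put $K=R\pi_*IC_X$. By Lemma 1(b), its cohomology sheaves are locally constant on the leaves. Let $F$ be a fibre over a leaf $S$.

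On a leaf $S'$ of $X$, the complex $IC_X$ lies in degrees at most $-2s'$. The inequality is strict unless $S'=X_{\rm reg}$. By Lemma 1(c), the group $H^q_c(F\cap S',IC_X)$ therefore vanishes for $q>-2s$. It also vanishes for $q=-2s$ unless $S'=X_{\rm reg}$.

Thus $K|_S$ lies in degrees at most $-2s$. Since $K$ is self-dual, it is perverse. Define

$$\mathcal V_S=\mathcal H^{-2s}(K)|_S.$$

The same vanishing shows that $\mathcal V_S$ is a quotient of the local system with stalks $H_c^{2d_S}(F\cap X_{\rm reg},\mathbb Q)$. Monodromy acts on these stalks by permuting irreducible components. So $\mathcal V_S$ has finite monodromy.

The decomposition theorem now gives a canonical isomorphism

$$K=\bigoplus_S IC(\mathcal V_S).\tag{8}$$

There are no nonzero maps between intersection complexes attached to different leaves. Hence the self-duality of $K$ is diagonal in (8), and it is induced by nondegenerate forms $b_S$ on the $\mathcal V_S$.

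**The formula.** Let $A\subset Z$ be isotropic. Then $\pi^{-1}(A)$ is isotropic. Applying Proposition 2 on $X$ and on $Z$ gives

$$\operatorname{Lag}_{\pi^{-1}(A)}(X)_{\mathbb Q}=H^0_{\pi^{-1}(A)}(X,IC_X)=H^0_A(Z,K)=\bigoplus_S\operatorname{Lag}_A(S,\mathcal V_S).$$

Taking the union over all $A$ defines the isomorphism $(R_S)_S$. Over $Z_{\rm reg}$ we see that $R_{Z_{\rm reg}}=\pi_*$.

The pairing $K\otimes K\to R\pi_*\mathbb D_X\to\mathbb D_Z$ computes the push-forward of $C_1\cdot C_2$. The decomposition (8) is orthogonal for this pairing, which proves (2). By (2), both sides of (3) equal $\pi_*C_1\cdot\pi_*C_2$, because $\pi_*C_i=\pi'_*C_i^\vee$.

**The smooth case.** Write $d=d_S$. Now $K=R\pi_*\mathbb Q[2n]$, so the stalk of $\mathcal V_S$ is $H^{2d}(F)$.

The truncation map $K|_S\to\mathcal V_S[2s]$ kills every summand of (8) except $IC(\mathcal V_S)$, so it computes $R_S$. Capping with $[D_i]$ and pushing forward gives a map $K|_S\to\mathbb Q_S[2s]$, locally on $S$. This map factors through the truncation, and on stalks it is integration over $F_i$. Thus the $i$-th coordinate of $R_SC$ is $\pi_*(C\cdot D_i)$.

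Next restrict $K[-2s]$ to the slice $\Sigma$. In degree zero, the map from the costalk to the stalk at $z$ is the map

$$Q:H_{2d}(F)\to H^{2d}(F)$$

given by the intersection form of the manifold $\pi^{-1}(\Sigma)$. Only the summand supported at $z$ contributes to these two groups. So $Q$ is an isomorphism. The duality between costalk and stalk is evaluation, so $b_S(Qx,v)=v(x)$. Hence $b_S$ has matrix $(F_i\cdot F_j)^{-1}$. ∎

**Proof of (4) and (5).** If $\pi$ is clean, then $D_S$ is smooth of codimension $d$, by Lemma 1(b). The form on $D_S$ is pulled back from $S$, so its radical is the rank $d$ bundle $T_{D_S/S}$. Hence $T_{D_S/S}=(TD_S)^\perp$, and

$$N_{D_S/X}\cong T^*_{D_S/S}.\tag{9}$$

The self-intersection of $F_S$ in $\pi^{-1}(\Sigma)$ is therefore $(-1)^d\chi(F_S)$. This proves (4). In (5) the leaves are $Z_{\rm reg}$ and $B$. Since $B$ is smooth and closed, the pairing on it is the ordinary one. ∎

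**Remark.** By Theorem A, every $C\in\operatorname{Lag}(Z)$ has a unique rational Lagrangian lift to $X$ that is killed by $R_S$ for all $S\subset Z_{\rm sing}$. This lift preserves intersection products. For the minimal resolution of a surface it is Mumford's pull-back.

## 4. Proof of Theorem B

We use convolution in cohomology with supports, or equivalently in Borel–Moore homology [CG, §2.7]. Let $\pi:M\to Z$ and $\pi':M'\to Z$ be proper, with $M$ and $M'$ smooth. A cycle $\Gamma$ on $M\times_ZM'$ acts by $\Gamma_*\alpha=\mathrm{pr}'_*(\Gamma\cdot\mathrm{pr}^*\alpha)$, with the product taken in $M\times M'$. Its transpose $\Gamma^{\mathsf T}$ satisfies

$$\pi'_*(\Gamma_*\alpha\cdot\beta)=\pi_*(\alpha\cdot\Gamma^{\mathsf T}_*\beta).\tag{10}$$

This holds with supports, since both sides are the push-forward of $\Gamma\cdot(\alpha\times\beta)$.

An integral class of middle degree with isotropic support is the same thing as a Lagrangian cycle on that support. The correspondence $H_t$ has half the dimension of $M_0\times M_t$, and $E_tC$ is supported on the isotropic set $\pi_t^{-1}(\pi_0|C|)$. So $E_tC$ is a well-defined Lagrangian cycle.

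Each $\pi_t$ is clean, with fibre $\mathrm{Gr}(j-t,m+2j)$ over $S_j$. Write $D_{t,j}=\pi_t^{-1}(S_j)$, and let $R_{t,j}$ be the corresponding map $R_{S_j}$.

**Lemma 3.** *For $j\ge t$ we have $R_{t,j}E_t=(-1)^{t(j-t)}\binom jt R_{0,j}$.*

*Proof.* Work over $Z\setminus Z_{j+1}$. By support and dimension, $(H_t^{\mathsf T})_*[D_{t,j}]=c\,[D_{0,j}]$ for some integer $c$. By (10), $R_{t,j}E_t=c\,R_{0,j}$.

We compute $c$ in the local model, omitting the factor $\Delta$. There

$$H_t=\{(V,W,a):\operatorname{im}a\subset W\subset V\subset\ker a\},\qquad\dim V=j,\quad\dim W=j-t.$$

This is the vector bundle $\operatorname{Hom}(\mathbb C^{m+2j}/V,W)$ over the flag variety $\mathrm{Fl}=\{W\subset V\}$.

The zero section of $\mathcal T_{t,j}$ has normal bundle $\operatorname{Hom}(\mathbb C^{m+2j}/W,W)$. Its scheme-theoretic preimage in $H_t$ is $\mathrm{Fl}$. The excess bundle is therefore $\operatorname{Hom}(V/W,W)$. This is the relative cotangent bundle of $\mathrm{Fl}\to\mathrm{Gr}(j,m+2j)$, whose fibre is $\mathrm{Gr}(j-t,j)$. The excess intersection formula gives $c=(-1)^{t(j-t)}\binom jt$. ∎

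Put

$$e_{t,j}=(-1)^{(j-t)(m+j+t)}\binom{m+2j}{j-t},\qquad y_j=\frac{R_{0,j}C_1\cdot R_{0,j}C_2}{e_{0,j}}.$$

Then $y_0=\pi_{0*}C_1\cdot\pi_{0*}C_2$. Apply (4) to $\pi_t$ and use Lemma 3. Since $(j-t)(m+j+t)=j(m+j)-t(m+t)$, we get

$$E_tC_1\cdot E_tC_2=\sum_{j\ge t}\binom jt^2\frac{e_{0,j}}{e_{t,j}}\,y_j=(-1)^{t(m+t)}\sum_{j\ge t}\binom jt\binom{m+j+t}{t}y_j.$$

The left side of (6) is therefore

$$\sum_{j=0}^k y_j\sum_{t=0}^j(-1)^t\binom jt\frac{\binom{m+j+t}{t}}{\binom{m+t+1}{t}}.$$

For $j\ge1$ the last quotient equals

$$\frac{(m+1)!}{(m+j)!}\prod_{i=2}^{j}(m+t+i),$$

a polynomial in $t$ of degree $j-1$. Up to sign, the inner sum is its $j$-th finite difference, so it vanishes. Only $y_0$ remains. The same computation applies to the second tower, and $\pi'_{0*}C_i^\vee=\pi_{0*}C_i$. ∎

## 5. Dual varieties in Grassmannians

Let $N=m+2k$ and $Z=\mathcal N_k$. The leaves of $Z$ are the nilpotent orbits of ranks $k-t$. Their closures have the symplectic resolutions

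$$M_t=T^*\mathrm{Gr}(k-t,N),\qquad M_t'=T^*\mathrm{Gr}(N-k+t,N).$$

Both are spaces of pairs $(W,a)$ with $\operatorname{im}a\subset W\subset\ker a$.

We check that these are Grassmann towers. Let $a_0\in Z$ have rank $k-j$. Write $\mathbb C^N=V_1\oplus V_2\oplus V_3$, with $V_1=\operatorname{im}a_0$ and $V_1\oplus V_2=\ker a_0$. Let $q$ be the projection to $V_1$.

For $a\in Z$ near $a_0$, the space $Q_a=\ker q\cap\ker(qa)$ is an $a$-stable complement to $V_3\oplus aV_3$. Identify it with $V_2$ by projection. Then

$$a\mapsto\big(a|_{Q_a},\ (a|_{V_3},Q_a)\big)$$

identifies $Z$ locally with the product of $\mathcal N_j$ and a smooth germ. The inverse reassembles $a$ from these data, with $a=0$ on $aV_3$. The subspaces between $\operatorname{im}a$ and $\ker a$ are the sums of $aV_3$ with the corresponding subspaces for $a|_{Q_a}$. This gives the local model for $(M_t)$, and transposition gives it for $(M'_t)$.

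Following Chaput [Ch], call a subvariety $Y\subset\mathrm{Gr}(k,N)$ *suitable* if its general conormal vector has rank $k$. The Legendre transform of its conormal variety is then the conormal variety of the *dual variety* $Y^\vee\subset\mathrm{Gr}(N-k,N)$.

Let $\mathrm{Eu}_Y$ be MacPherson's local Euler obstruction. For a constructible function $f$ on $\mathrm{Gr}(k,N)$, define its Radon transform on $\mathrm{Gr}(k-t,N)$ by

$$\rho_tf(W)=\int_{V\supset W}f(V)\,d\chi.$$

Define $\rho'_t$, from $\mathrm{Gr}(N-k,N)$ to $\mathrm{Gr}(N-k+t,N)$, by integrating over $V\subset W$.

**Corollary 4.** *Let $Y_1,Y_2$ be suitable. Suppose that no nonzero endomorphism is a conormal vector to both; this holds after a general translation of $Y_2$. Then*

$$\sum_{t=0}^k\frac{(-1)^t}{\binom{m+t+1}{t}}\int\rho_t\mathrm{Eu}_{Y_1}\,\rho_t\mathrm{Eu}_{Y_2}\,d\chi
=(-1)^\delta\sum_{t=0}^k\frac{(-1)^t}{\binom{m+t+1}{t}}\int\rho'_t\mathrm{Eu}_{Y_1^\vee}\,\rho'_t\mathrm{Eu}_{Y_2^\vee}\,d\chi,$$

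*where $\delta=\sum_{i=1}^2(\dim Y_i+\dim Y_i^\vee)$.*

*Proof.* Let $C_i$ be the closed conormal varieties and $A_i=\pi_0(C_i)$. The hypothesis is that $A_1\cap A_2=\{0\}$. After a general translation, Kleiman's transversality theorem and Lemma 1(a) show that $A_1\cap A_2$ meets each orbit in a finite set. Since $A_1\cap A_2$ is a cone, the hypothesis then holds.

We use three standard facts about characteristic cycles ([KS, Chapter IX], [Sc]).

- We have $CC(\mathrm{Eu}_{Y_i})=(-1)^{\dim Y_i}C_i$.
- The correspondence $H_t$ is the conormal bundle of the incidence variety. Compatibility of $CC$ with smooth pull-back and proper push-forward therefore gives $E_tCC(f)=\pm CC(\rho_tf)$, with a sign independent of $f$.
- On a projective manifold $G$, if the supports of $CC(f)$ and $CC(g)$ meet only in the zero section, then $CC(f)\cdot CC(g)=(-1)^{\dim G}\int fg\,d\chi$.

The last fact applies on every $M_t$ and $M'_t$, because $A_1\cap A_2=\{0\}$. Now substitute in (6), using $\dim\mathrm{Gr}(k-t,N)=k(m+k)-t(m+t)$. ∎

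The case $k=1$ is the formula of [CL] for dual varieties in general position. As an example with $k=2$, take two general points of $\mathrm{Gr}(2,6)$. Their duals are copies of $\mathrm{Gr}(2,4)$ in $\mathrm{Gr}(4,6)$, and the identity reads

$$0-0+\tfrac1{10}=1-\tfrac{18}{4}+\tfrac{36}{10}.$$

## 6. Proof of Theorem C

We use two theorems of Namikawa.

**(N1)** ([N1, Theorem 2.2]; see also [N2, §3].) Let $\pi:M\to Z$ be a projective symplectic resolution of a projective variety. The Kuranishi spaces $\operatorname{Def}(M)$ and $\operatorname{Def}(Z)$ are smooth of the same dimension. The map $\pi$ extends to a morphism of Kuranishi families over a finite surjection $\operatorname{Def}(M)\to\operatorname{Def}(Z)$. This morphism is an isomorphism on general fibres.

**(N2)** ([N2, Corollary 1].) If one projective $\mathbb Q$-factorial terminal crepant model of a projective symplectic variety is smooth, then all are.

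Scale the symplectic forms so that the birational maps under consideration respect them. Let $\mathcal M$ and $\mathcal M'$ be the Kuranishi families, regarded as germs along $M$ and $M'$. An *extension* of $\varphi$ is a bimeromorphic map $\Phi:\mathcal M\dashrightarrow\mathcal M'$, covering an isomorphism of the bases, with the following properties.

- **(E1)** Along a Zariski open set $U_0\subset M$ with complement of codimension at least two, $\Phi$ is a local isomorphism and agrees with $\varphi$.
- **(E2)** $\Phi$ is an isomorphism over the complement of a proper analytic subset of the base.
- **(E3)** The central fibre $G_\Phi$ of its graph $\mathcal G_\Phi$ is isotropic in $(M\times M',\ \mathrm{pr}^*\omega-\mathrm{pr}'^*\omega')$.

Inverses and composites of extensions are extensions. For (E3), note that a composite of isotropic relations is isotropic: the three symplectic forms have the same pull-back to any smooth variety mapping to the fibre product of the two relations.

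**Step 1: an extension is unique.** Let $\Phi_1,\Phi_2$ be two extensions. Then $g=\Phi_2^{-1}\Phi_1$ is holomorphic near a set $U_0$ as in (E1), and it is the identity on $U_0$.

Let $I$ be the ideal of $M$ in $\mathcal M$. Suppose that $g\equiv\mathrm{id}$ modulo $I^l$ along $U_0$, for some $l\ge1$. Then $f\mapsto g^*f-f$ is a derivation with values in the trivial bundle $I^l/I^{l+1}$. It is thus a tuple of sections of $T\mathcal M|_{U_0}$. By Hartogs' theorem these sections extend to $M$.

Now $H^0(M,T\mathcal M|_M)=0$, because $H^0(M,T_M)=0$ and the Kodaira–Spencer map is injective. Hence $g\equiv\mathrm{id}$ modulo $I^{l+1}$. By induction $g$ is the identity near $U_0$, so $\Phi_1=\Phi_2$.

**Step 2: a flop has an extension.** Let $M\to Z\leftarrow M'$ be a flop, and put $U_0=\pi^{-1}(Z_{\rm reg})$.

Suppose that a first-order deformation of $M$ induces the trivial deformation of $Z$. Then it is trivial on $U_0$. So the extension of $\mathcal O_M$ by $T_M$ defined by its Kodaira–Spencer class splits on $U_0$. By Hartogs' theorem it splits on $M$.

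Thus $\operatorname{Def}(M)\to\operatorname{Def}(Z)$ has injective differential, and by (N1) it is an isomorphism. The same holds for $M'$. We obtain morphisms $\mathcal M\to\mathcal Z\leftarrow\mathcal M'$ over a common base. They are isomorphisms on general fibres and near $Z_{\rm reg}$.

The resulting map $\Phi$ satisfies (E1) and (E2). It also satisfies

$$G_\Phi\subset M\times_ZM'.\tag{11}$$

The right side is isotropic, since both forms are pulled back from $Z$. This gives (E3).

**Step 3: every $\varphi$ has an extension.** Let $U\cong U'$ be the maximal open sets on which $\varphi$ is an isomorphism. Their complements have codimension at least two. We recall Kawamata's factorization into flops [Kw], keeping track of $U$.

Let $\Theta$ be the strict transform of a very ample divisor on $M'$. For small $\epsilon>0$, run the minimal model program with scaling for $(M,\epsilon\Theta)$. It terminates by [BCHM, Corollary 1.4.2], since $\Theta$ is big.

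At each step, a contracted curve is negative on the transform of $\Theta$. It therefore lies in the base locus of the transformed linear system. That base locus has codimension at least two and misses $U$. So every step is a flop whose contractions are isomorphisms on $U$. By (N2) all the models are smooth, hence hyperkähler.

On the last model, $\Theta$ is nef and big, hence semiample. It defines a small birational morphism to $M'$, which is an isomorphism because $M'$ is smooth.

Composing the extensions from Step 2 gives an extension $\Phi$ of $\varphi$. By (11),

$$G_\Phi\subset\operatorname{graph}(\varphi|_U)\ \cup\ \big((M\setminus U)\times(M'\setminus U')\big).\tag{12}$$

**Step 4: definition of $\mathcal L_\varphi$.** Write $\mathrm{Def}$ for the common base. Restrict the class

$$[\mathcal G_\Phi]\in H^{4n}_{\mathcal G_\Phi}(\mathcal M\times_{\rm Def}\mathcal M';\mathbb Z)$$

to the central fibre. By (E3), the result is an integral Lagrangian cycle $\Gamma_\varphi$ on $M\times M'$. By Step 1 it depends only on $\varphi$.

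Define $\mathcal L_\varphi C=(\Gamma_\varphi)_*C$. This class is supported on the image of $|C|$ under the relation $G_\Phi$, which is isotropic. So it is an integral Lagrangian cycle. By (E1), the graph of $\varphi$ has multiplicity one in $\Gamma_\varphi$. Together with (12), this proves property 2.

**Step 5: properties 1 and 3.** Let $\Psi$ extend $\psi:M'\dashrightarrow M''$. The convolution of $[\mathcal G_\Psi]$ and $[\mathcal G_\Phi]$ relative to the base is a class of degree $4n$. It is supported on the set-theoretic composite $\mathcal K$ of the two graphs.

The central fibre of $\mathcal K$ is isotropic, so it has dimension at most $2n$. Since $\mathcal K$ is proper over the base, the same bound holds for every fibre after shrinking the base. By (E2), the only component of $\mathcal K$ of dimension $2n+\dim\mathrm{Def}$ is then $\mathcal G_{\Psi\Phi}$, and all other components are smaller.

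The convolution is therefore a multiple of $[\mathcal G_{\Psi\Phi}]$. Restricting to a general fibre shows that the multiple is one.

Pull-back, cup product and integration along a proper submersion all commute with restriction to the central fibre. Hence

$$\Gamma_\psi\circ\Gamma_\varphi=\Gamma_{\psi\varphi}$$

as cycles. Associativity of convolution gives property 1. Since $\Gamma_{\rm id}$ is the diagonal, $\mathcal L_\varphi$ is invertible.

The extension of $\varphi^{-1}$ is $\Phi^{-1}$, so $\Gamma_{\varphi^{-1}}=\Gamma_\varphi^{\mathsf T}$. Thus

$$\mathcal L_\varphi C_1\cdot\mathcal L_\varphi C_2=C_1\cdot\mathcal L_{\varphi^{-1}}\mathcal L_\varphi C_2=C_1\cdot C_2,$$

which is property 3.

**Step 6: property 4.** Write $\Gamma=\Gamma_\varphi$ and $d=d_S$, and work over $Z\setminus\partial S$. By (11) and dimension,

$$\Gamma^{\mathsf T}_*[D'_S]=\varepsilon[D_S],\qquad\Gamma_*[D_S]=\varepsilon'[D'_S]$$

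for integers $\varepsilon,\varepsilon'$. Step 5 gives $\varepsilon\varepsilon'=1$, so $\varepsilon=\pm1$. By (10),

$$\pi'_*(\Gamma_*\alpha\cdot D'_S)=\varepsilon\,\pi_*(\alpha\cdot D_S).\tag{13}$$

Taking $\alpha=C$ gives $R'_S\mathcal L_\varphi C=\varepsilon R_SC$.

It remains to find the sign. Under parallel transport, $\Gamma_*:H^*(M)\to H^*(M')$ is induced by the isomorphism $\Phi$ on a general fibre. So it is a ring homomorphism. By (12), it acts on divisor classes by strict transform.

Choose a $\pi$-ample class $\theta$ whose transform $\theta'$ is $\pi'$-antiample. Taking $\alpha=\theta^d$ in (13) gives

$$\theta'^d\cdot F'_S=\varepsilon\,\theta^d\cdot F_S.$$

Hence $\varepsilon=(-1)^d$. By Theorem A, these equations determine $\mathcal L_\varphi$. ∎

To deduce (7), note that (9) gives $R'(p'^*T)=(-1)^r(r+1)T$ for $T\in\operatorname{Lag}(B)$. So both sides of (7) have the same image under $\pi'_*$ and under $R'$. They are equal by Theorem A.

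## 7. The multiplicities in (5) are necessary

The formula proposed in [Le, §4.2.3] uses the reduced variety

$$C^{\rm proj}=p^{-1}\big(\overline{p(C_{\rm reg}\cap D)}\big)$$

instead of the cycle $p^*RC$. For $C_1=C_2=C$, it asserts that

$$C\cdot C-\frac{(C\cdot C^{\rm proj})^2}{C^{\rm proj}\cdot C^{\rm proj}}\tag{14}$$

is unchanged by the flop. This agrees with (5) when, on both sides, the image in $B$ is an irreducible Lagrangian subvariety of nonzero self-intersection. It fails for a disconnected Lagrangian submanifold of the following product of hyperkähler manifolds.

Let $J\to\mathbb P^2$ be the degree zero compactified Jacobian of the genus two curves on a general K3 surface of degree two. Mukai's flop of its zero section $P$ is the Hilbert square of the surface (see [Le, §4.2.2]). General fibres $J_i$ transform into the symmetric squares of the corresponding curves. We have

$$J_i\cdot J_l=0,\qquad J_i\cdot P=1,\qquad J_i^\vee\cdot J_l^\vee=1,\qquad J_i^\vee\cdot P'=-2.$$

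The third number is one because two general curves of the system meet transversally in two points. The fourth then follows from (1) and the congruence after (7).

Let $B$ be a projective K3 surface with disjoint $(-2)$-curves $T_1,T_2$. Flop $P\times B$ in $J\times B$, and take

$$C=J_1\times T_1+(J_2+J_3)\times T_2.$$

Then $C^{\rm proj}=P\times(T_1+T_2)$ has square $-12$, as does its counterpart after the flop. The quantity (14) equals $0+36/12=3$ before the flop, and $-10+144/12=2$ after it.

On the other hand, $RC=T_1+2T_2$ and $R'C^\vee=-2RC$. So (5) reads

$$0+\tfrac{10}{3}=-10+\tfrac{40}{3},$$

which is correct.
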